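\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\meas}{\operatorname{meas}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\saw}[1]{(\!(#1)\!)}

\title[A cotangent sum modulo one]{Distribution modulo one of a cotangent sum associated to the Estermann zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Maier and Rassias proved that the normalized cotangent sums $c_0(r/b)/b$ have a limit law. We study the sums $c_0(r/b)$ without normalization. The main result is a power saving for bilinear forms with kernel $e(tc_0(r/b))$ and arbitrary bounded coefficients in $r,b\le X$, for every frequency $t$ from $X^{-1/2+\epsilon}$ up to any fixed power of $X$. It follows that, for all but $O(X^{1-\delta})$ denominators $b\le X$, the numbers $c_0(r/b)$ are equidistributed modulo one, and their fractional parts are asymptotically independent of $c_0(r/b)/b$. Equidistribution modulo one also holds when $r$ and $b$ are both restricted to primes.
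\end{abstract}

\maketitle

\section{Introduction}

The value at $s=0$ of the Estermann zeta function is, up to explicit constants, a finite sum of cotangents. The same sums occur in V. I. Vasyunin's formula \cite{Vas} for the Gram matrix of the Nyman--Beurling criterion. S. Bettin and J. B. Conrey \cite{BC} showed that they obey a reciprocity law similar to that of Dedekind sums.

The limit theorems for these sums concern their quotient by the denominator. In this paper we determine their distribution modulo one for almost all denominators. More generally, we treat their distribution modulo any length below the square root of the denominator, down to any fixed negative power of it.

\subsection{The cotangent sum and its distribution}

We write $e(x)=e^{2\pi ix}$, $\tau(n)$ for the divisor function and $\meas$ for Lebesgue measure. We put $\saw{x}=\{x\}-\frac12$ for $x\notin\Z$ and $\saw{x}=0$ for $x\in\Z$.

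\begin{definition}
For coprime integers $1\le r<b$ let
$$c_0\left(\frac rb\right)=-\sum_{m=1}^{b-1}\frac mb\cot\left(\frac{\pi mr}{b}\right).$$
Let also
$$g(x)=-2\sum_{l\ge1}\frac{\saw{lx}}{l}=\frac2\pi\sum_{n\ge1}\frac{\tau(n)}{n}\sin(2\pi nx).$$
Both series converge in $L^2([0,1])$. At a rational point, $g$ is defined by the first series.
\end{definition}

H. Maier and M. Th. Rassias \cite{MR} proved that, for $1/2<A_0<A_1<1$ and $f\in C_0(\R)$,
\begin{equation}\label{MR}
\lim_{b\to\infty}\frac1{\phi(b)}\sum_{\substack{A_0b\le r\le A_1b\\(r,b)=1}}f\left(\frac1b\,c_0\left(\frac rb\right)\right)=(A_1-A_0)\int_0^1f\left(\frac{g(x)}\pi\right)dx.
\end{equation}
Bettin \cite{Bet} gave another proof, which covers the full range of $r$. Prime numerators are considered in \cite{MR2}, and general quantum modular forms of non-zero weight by Bettin and S. Drappeau \cite{BD}. Statements of this type are unaffected if $o(b)$ is added to each sum, so they give no information on fractional parts.

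For Dedekind sums both questions have been studied. I. Vardi \cite{V2} found the limit law of the normalized sums; for versions with a fixed denominator see the preprints \cite{F1,F2}. Vardi \cite{V1} and G. Myerson \cite{My} proved that non-zero real multiples of Dedekind sums are equidistributed modulo one, on average over the denominator. In their case the Weyl sums are Kloosterman sums attached to a multiplier system, and spectral theory applies. The reciprocity law of $c_0$ has weight one and a transcendental period function, and it does not define a multiplier system. We therefore use a different method.

\subsection{Main result}

\begin{theorem}\label{main}
For every $0<\epsilon<1/10$ there is $\delta=\delta(\epsilon)>0$ with the following property. Let $X\ge2$, let $t$ be real with
\begin{equation}\label{range}
X^{-1/2+\epsilon}\le|t|\le X^{1/\epsilon},
\end{equation}
and let $\alpha_r,\beta_b$ be complex numbers of modulus at most $1$. Then
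$$\sum_{b\le X}\ \sum_{\substack{1\le r<b\\(r,b)=1}}\alpha_r\,\beta_b\;e\left(t\,c_0\left(\frac rb\right)\right)\ll_\epsilon X^{2-\delta}.$$
\end{theorem}

This is an analogue for cotangent sums of the theorem of W. Duke, J. Friedlander and H. Iwaniec \cite{DFI} on Kloosterman fractions. Since the $\beta_b$ are arbitrary, it gives information on individual denominators. In particular it yields the following refinement of \eqref{MR}.

\begin{theorem}\label{joint}
There is an absolute constant $\delta>0$ with the following property. For each real $t\ne0$ there is a set $\mathcal E\subset\mathbb N$, with $O_t(X^{1-\delta})$ elements up to $X$, such that
\begin{multline*}
\lim_{\substack{b\to\infty\\ b\notin\mathcal E}}\frac1{\phi(b)}\sum_{\substack{A_0b\le r\le A_1b\\(r,b)=1}}f\left(\frac1b\,c_0\left(\frac rb\right)\right)F\left(t\,c_0\left(\frac rb\right)\right)\\
=(A_1-A_0)\int_0^1f\left(\frac{g(x)}\pi\right)dx\int_0^1F(x)\,dx
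\end{multline*}
for all $1/2<A_0<A_1<1$, $f\in C_0(\R)$ and $F\in C(\R/\Z)$.
\end{theorem}

\textit{Remark.} These results fall short of what one would like in three respects. We do not show that $\mathcal E$ is finite, whereas \eqref{MR} holds along all $b$. The exponent $\delta$ is small and is not computed. We obtain nothing about the Nyman--Beurling distance or the Riemann Hypothesis.

\subsection{Outline of the proof and further results}

The coefficients $\alpha_r$ allow us to restrict the numerators.

\begin{theorem}\label{disc}
For every $0<\epsilon<1/10$ there is $\delta>0$ with the following property. Let $\mathcal R\subset\mathbb N$, let $\mathcal R_b=\{r\in\mathcal R: r<b,\ (r,b)=1\}$, and let $t$ satisfy \eqref{range}. Then for all but $O_\epsilon(X^{1-\delta})$ integers $b\le X$ we have
$$\left|\left\{r\in\mathcal R_b:\ \{t\,c_0(r/b)\}\in J\right\}\right|=|J|\,|\mathcal R_b|+O_\epsilon(X^{1-\delta})$$
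for all intervals $J\subset[0,1)$.
\end{theorem}

For example, for almost all primes $b$ the numbers $c_0(p/b)$, with $p<b$ prime, are equidistributed modulo one. Taking for $t$ a power of $10$ gives the equidistribution of the decimal digit in any given place up to $O(\log b)$ after the point.

The proof of Theorem \ref{main} runs as follows. We locate $\bar r/b$ between two consecutive Farey fractions whose denominators $v=(q,q')$ are slightly larger than $X^{1/2}$. The fractions in this interval are indexed by vectors $w\in\Z^2$, and for fixed $w$ both $r$ and $b$ are linear forms in $v$. In Section 2 we write $c_0(r/b)$ exactly as a sum of three terms: one is linear in $w$, one is independent of $v$, and one is smooth in $v$. In Section 5 the first two terms and the coefficients are removed by the Cauchy--Schwarz inequality. What remains is to show that a certain high derivative of the smooth term is rarely small. Along a suitable line this derivative behaves like a second primitive of $g$ (Section 4), and $g$ is too irregular for such a function to stay near zero (Section 3).

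Several ingredients are borrowed. Lemma \ref{transf} expresses the modularity of the boundary distribution of an Eisenstein series (cf.\ \cite{MS}); a functional equation for $g$ of the same kind is in \cite{BBLS}. Cutting a continued fraction to create a bilinear form is familiar from \cite{BK}. The removal of functions of linear forms is due to W. T. Gowers \cite{Go}; for oscillatory integrals see \cite{CLTT}. The proof of Lemma \ref{power} is modelled on proofs of the H\"older regularity of stationary measures (cf.\ \cite{Gu}).

\section{A formula for $c_0(r/b)$ on a Farey interval}

\begin{lemma}\label{rat}
If $b\ge2$ and $ar\equiv1\pmod b$, then $g(a/b)=\frac\pi b\,c_0(r/b)$. For every rational $x$,
$$g(x)=\lim_{\lambda\to0}\frac1{2\lambda}\int_{x-\lambda}^{x+\lambda}g(u)\,du.$$
\end{lemma}

\begin{proof}
The function $l\mapsto\saw{la/b}$ is odd and has period $b$. The partial fraction expansion of the cotangent gives
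$$\sum_{l\ge1}\frac{\saw{la/b}}l=\frac\pi{2b}\sum_{l=1}^{b-1}\saw{la/b}\cot\frac{\pi l}b=-\frac\pi{2b}\,c_0\left(\frac rb\right),$$
where we substituted $l\equiv mr\pmod b$.

Now let $x=a/b$, and let $\sigma(\theta,\lambda)$ be the mean of $\saw{\cdot}$ over $[\theta-\lambda,\theta+\lambda]$. The mean of $g$ in the lemma equals $-2\sum_l\sigma(lx,l\lambda)/l$. For $l\lambda\le1/b$ we have $\sigma(lx,l\lambda)=\saw{lx}$. The function $\sigma$ is odd and periodic in $\theta$, with $|\sigma|\le1/2$ and $|\partial_\lambda\sigma|\le1/\lambda$. Hence $b$ consecutive terms starting at $l$ have sum $O_b(l^{-2})$, and the terms with $l\lambda>1/b$ contribute $O_b(\lambda)$.
\end{proof}

From now on we put $h(x)=g(x)-x$.

\begin{lemma}\label{transf}
Let $\gamma y=(py+p')/(qy+q')$, where $p,p',q,q'$ are integers with $q,q'\ge1$ and $pq'-p'q=1$. Then
\begin{equation}\label{dist}
(h\circ\gamma)'=\frac{h'}{qy+q'}
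\end{equation}
as distributions on $(0,\infty)$. There is a real constant $C_\gamma$ such that, for almost all $y>0$ and for all rational $y>0$,
\begin{equation}\label{int}
h(\gamma y)=C_\gamma+\frac{h(y)}{qy+q'}+\int_1^y\frac{q\,h(u)}{(qu+q')^2}\,du.
\end{equation}
\end{lemma}

\begin{proof}
For $\varphi\in C_c^\infty(\R)$ and $\operatorname{Re}s>1$, Poisson summation gives
$$Z(s,\varphi):=\sum_{l\ge1}\sum_{a\in\Z}\frac{\varphi(a/l)}{l^{1+s}}=\zeta(s)\widehat\varphi(0)+\sum_{l\ge1}l^{-s}\sum_{j\ne0}\widehat\varphi(jl).$$
This continues $Z$ to $s\ne1$, and
$$Z(0,\varphi)=-\frac12\widehat\varphi(0)+\sum_{n\ne0}\tau(|n|)\widehat\varphi(n)=-\frac12\int h\varphi'.$$
Let $\varphi$ be supported in $(p'/q',p/q)$. The pairs $(a,l)$ with $a/l$ in this interval are exactly the pairs $(pm+p'n,qm+q'n)$ with $m,n\ge1$. Therefore $Z(s,\varphi)=Z(s,\varphi_s)$, where $\varphi_s(y)=(qy+q')^{-1-s}\varphi(\gamma y)$. Both sides continue analytically to $s=0$. With $\psi=\varphi\circ\gamma$ we obtain
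$$\int h(\gamma y)\psi'(y)\,dy=\int h(y)\left(\frac{\psi(y)}{qy+q'}\right)'dy.$$
This is \eqref{dist}, and \eqref{int} follows for almost all $y$.

For rational $y$ we average \eqref{int} over $[y-\lambda,y+\lambda]$ and let $\lambda\to0$. On this interval $\gamma'$ and $(qu+q')^{-1}$ are constant up to a factor $1+O(\lambda)$. Its image under $\gamma$ differs from an interval centred at $\gamma y$ by a set of measure $O(\lambda^2)$. The integral of $|h|$ over that set is $o(\lambda)$, because $h$ is locally square integrable. So \eqref{int} at $y$ follows from Lemma \ref{rat}.
\end{proof}

\begin{definition}
For $w=(m,n)$ and $v=(v_1,v_2)$ with positive entries, let
$$\Psi(w,v)=(w\cdot v)\int_1^{m/n}\frac{v_1\,h(u)}{(v_1u+v_2)^2}\,du.$$
If $m,n$ are coprime integers, let $w^*=(m',n')$ be the integer vector with $mn'-m'n=1$ and $1\le n'\le n$. Then $0\le m'<m$.
\end{definition}

\begin{proposition}\label{formula}
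Let $\gamma$ be as in Lemma \ref{transf} and let $v=(q,q')$. The reduced fractions in $(p'/q',p/q)$ are the $a/b=\gamma(m/n)$, where $w=(m,n)$ runs over the pairs of coprime positive integers. If $r\in[1,b)$ is the inverse of $a$ modulo $b$, then $b=w\cdot v$, $r=w^*\cdot v$, and
$$\pi c_0\left(\frac rb\right)=\xi_\gamma\cdot w+n\,h\left(\frac mn\right)+\Psi(w,v),$$
where $\xi_\gamma\in\R^2$ depends only on $\gamma$.
\end{proposition}

\begin{proof}
We have $a=pm+p'n$ and $b=w\cdot v$. Taking determinants gives $a\,(w^*\cdot v)-(pm'+p'n')\,b=1$. Since $0<w^*\cdot v<b$, it follows that $r=w^*\cdot v$. By Lemma \ref{rat}, $\pi c_0(r/b)=a+b\,h(a/b)$. Now apply \eqref{int} with $y=m/n$, and note that $a+C_\gamma b$ is linear in $w$.
\end{proof}

\section{Level sets of the function $g$}

\begin{definition}
For $0\le\theta\le1$ and $0<y<1$ let
$$h_\theta(y)=\frac{h(y)}{1+\theta y}+\int_1^y\frac{\theta\,h(u)}{(1+\theta u)^2}\,du.$$
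For $c\in\R$ and $\rho>0$ let
$$M(\theta,c,\rho)=\meas\{y\in(0,1):\ |h_\theta(y)-c|\le\rho\}.$$
\end{definition}

We have $h_0=h$, and $h_\theta'=h'/(1+\theta y)$ as distributions. In particular no $h_\theta$ is constant almost everywhere. The map $\theta\mapsto h_\theta$ is continuous from $[0,1]$ to $L^2([0,1])$.

Let $\nu\ge2$ be even. Up to a null set, $(0,1)$ is the disjoint union of the continued fraction cylinders of rank $\nu$. These are the intervals $I_\gamma=\gamma((0,1))$, with $\gamma$ as in Lemma \ref{transf}, where $p/q$ and $p'/q'$ are the convergents of orders $\nu-1$ and $\nu$. We use the standard facts
\begin{equation}\label{cyl}
\tfrac12|I_\gamma|\le\gamma'(y)\le2|I_\gamma|,\qquad |I_\gamma|\le q'^{-2},\qquad q'\ge2^{\nu/2},\qquad\sum_\gamma|I_\gamma|\,q'^{1/2}\le3^\nu.
\end{equation}
The last holds because $q'$ is at least the product of the partial quotients and $\zeta(3/2)<3$. By \eqref{dist}, for almost all $y\in(0,1)$,
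\begin{equation}\label{renorm}
h_\theta(\gamma y)=C_{\gamma,\theta}+\frac{h_{\theta_\gamma}(y)}{Q_\gamma},\qquad Q_\gamma=q'+\theta p',\qquad\theta_\gamma=\frac{q+\theta p}{Q_\gamma},
\end{equation}
with a constant $C_{\gamma,\theta}$. Here $q'\le Q_\gamma\le2q'$ and $0\le\theta_\gamma\le1$.

\begin{lemma}\label{atom}
We have $\sup_{\theta,c}M(\theta,c,\rho)\to0$ as $\rho\to0$.
\end{lemma}

\begin{proof}
Suppose not. By Chebyshev's inequality we need only consider bounded $c$. By compactness some $h_\theta$ is then constant on a set of positive measure. By Lebesgue's density theorem this set has relative measure tending to $1$ in some sequence of cylinders. By \eqref{cyl} and \eqref{renorm} there are $\theta_j$ such that $h_{\theta_j}$ is constant on a set of measure $1-o(1)$. If $\theta_\infty$ is a limit point of the $\theta_j$, then $h_{\theta_\infty}$ is constant almost everywhere. This is a contradiction.
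\end{proof}

\begin{lemma}\label{power}
There is an absolute constant $0<s\le1/4$ such that $M(\theta,c,\rho)\ll\rho^s$, uniformly in $\theta$ and $c$.
\end{lemma}

\begin{proof}
Put $c_\gamma=Q_\gamma(c-C_{\gamma,\theta})$. We first show that
$$\Sigma_\nu:=\sup_{\theta,c}\ (1+|c|)\sum_\gamma\frac{|I_\gamma|}{1+|c_\gamma|}\longrightarrow0\qquad(\nu\to\infty).$$
There is a constant $A$ such that each $h_\theta$ is bounded by $A$ on a set of measure at least $1/2$. By \eqref{renorm}, we have $Q_\gamma|h_\theta-c|\le|c_\gamma|+A$ on at least a quarter of $I_\gamma$. Hence
$$\sum_\gamma\frac{|I_\gamma|}{1+|c_\gamma|}\ll\int_0^1\frac{dx}{1+2^{\nu/2}|h_\theta(x)-c|}.$$
For $c$ in a bounded set, the integral tends to $0$ uniformly by Lemma \ref{atom}. For $|c|\ge1$ it is $O(c^{-2}+2^{-\nu/2}|c|^{-1})$ by Chebyshev's inequality. Thus $\Sigma_\nu\to0$.

Fix $\nu$ with $\Sigma_\nu\le1/32$. By \eqref{cyl} and dominated convergence, there is $0<s\le1/4$ with $\sum_\gamma|I_\gamma|(2q')^{2s}\le2$. The Cauchy--Schwarz inequality gives
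\begin{equation}\label{contr}
2\sum_\gamma\frac{|I_\gamma|\,Q_\gamma^s}{(1+|c_\gamma|)^{1/2}}\le\frac1{2(1+|c|)^{1/2}}.
\end{equation}
Fix $0<\rho_0<1$. Let $N$ be the supremum of $(1+|c|)^{1/2}\rho^{-s}M(\theta,c,\rho)$ over all $\theta$, $c$ and $\rho_0\le\rho\le1$. It is finite, since $M(\theta,c,1)\ll(1+|c|)^{-2}$.

The cylinder $I_\gamma$ contributes at most $2|I_\gamma|M(\theta_\gamma,c_\gamma,Q_\gamma\rho)$ to $M(\theta,c,\rho)$. By \eqref{contr}, the cylinders with $Q_\gamma\rho\le1$ contribute at most $\frac12N\rho^s(1+|c|)^{-1/2}$ in total. By \eqref{cyl}, the others contribute
$$\ll\min\left(\rho^{1/2},M(\theta,c,1)\right)\ll\rho^{1/4}(1+|c|)^{-1}.$$
Therefore $N\le N/2+O(1)$, and $N$ is bounded independently of $\rho_0$. The case $\rho>1$ is trivial.
\end{proof}

\begin{lemma}\label{bv}
There is an absolute constant $0<s_1\le1$ with the following property. If $f:[0,1]\to\R$ has total variation at most $P$, where $P\ge1$, then
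$$\meas\{x\in[0,1]:\ |g(x)-f(x)|\le\rho\}\ll P\rho^{s_1}.$$
\end{lemma}

\begin{proof}
We may assume that $\rho$ is small. Let $P_\gamma$ be the variation of $f(x)-x$ on $I_\gamma$, so that $\sum P_\gamma\le2P$. We apply \eqref{renorm} with $\theta=0$, then Lemma \ref{power}, Jensen's inequality and \eqref{cyl}. The measure is
$$\ll\sum_\gamma|I_\gamma|\,(q'\rho+q'P_\gamma)^s\le3^\nu\rho^s+\Big(\sum_\gamma|I_\gamma|\,q'P_\gamma\Big)^s\le3^\nu\rho^s+(2^{1-\nu/2}P)^s.$$
Choose $\nu$ even with $3^\nu\asymp\rho^{-s/2}$.
\end{proof}

\begin{proposition}\label{second}
Let $P\ge1$ and let $I$ be an interval of length at most $P$. Let $G:I\to\R$ have an absolutely continuous derivative, with $G''=a\cdot(g-f)$ almost everywhere. Suppose that $a$ is real and continuous, that $P^{-1}\le|a|\le P$, and that $f$ has total variation at most $P$. Then, with $s_2=s_1/21$,
$$\meas\{y\in I:\ |G(y)|\le\rho\}\ll P^4\rho^{s_2}\qquad(0<\rho\le1).$$
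\end{proposition}

\begin{proof}
Let $\mathcal S$ be the set in question. Put $\psi=g-f$, $\kappa=\rho^{1/21}$ and $\ell=\kappa^9$. Divide $I$ into intervals $J$ of length $\ell$, discarding at most one shorter piece. Let $\psi_J$ be the mean of $\psi$ on $J$, and let $\omega_J$ be the mean of $|\psi-\psi_J|$ on $J$.

By Parseval's identity, $\|g(\cdot+u)-g\|_{L^2([0,1])}\ll|u|^{1/3}$. Hence $\sum_J\ell\omega_J\ll P\ell^{1/3}$, and the intervals with $\omega_J>\kappa^2$ have total length $O(P\kappa)$. The intervals with $\meas(\mathcal S\cap J)<\kappa\ell$ contain a part of $\mathcal S$ of measure at most $P\kappa$.

Each remaining $J$ contains points $y_1<y_2<y_3$ of $\mathcal S$ with gaps at least $\kappa\ell/3$. The second divided difference of $G$ at these points is $O(\rho(\kappa\ell)^{-2})=O(\kappa)$. It equals $\int B\,G''$, where $B\ge0$ is the tent function with nodes $y_1,y_2,y_3$ and integral $1/2$. We have $B\ll(\kappa\ell)^{-1}$, and $a$ has constant sign. Therefore
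$$\frac{|\psi_J|}{2P}\le\left|\int Ba\psi_J\right|\ll\kappa+\frac{P\omega_J}\kappa\ll P\kappa.$$
Since $\omega_J\le\kappa^2$, it follows that $|\psi|\ll P^2\kappa$ on at least half of $J$. We apply Lemma \ref{bv} on each of the $O(P)$ unit intervals that meet $I$. This shows that the remaining $J$ have total length $O(P^4\kappa^{s_1})$.
\end{proof}

\section{Derivatives of the smooth term}

In this section and the next, $k\ge8$ is a fixed integer and $0<\eta<1/10$. The letter $C$ denotes a constant depending only on $k$, not always the same. Implied constants may depend on $k$.

\begin{definition}
Let $\w=(w_1,w_2,w_3,w_4)$, where $w_i=(m_i,n_i)$ has positive entries. Put $y_i=m_i/n_i$, $\varepsilon_1=\varepsilon_2=1$ and $\varepsilon_3=\varepsilon_4=-1$. Define
$$\Phi_\w(v)=\sum_{i=1}^4\varepsilon_i\Psi(w_i,v),\qquad R(u)=\frac{\prod_{i=1}^4(u-y_i)^2}{(v_1u+v_2)^k},$$
$$G(\w,v)=\sum_{i=1}^4\varepsilon_in_i\int_1^{y_i}h(u)\,\frac{d}{du}\big((u-y_i)R'(u)\big)\,du.$$
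For $V,W\ge1$ let $\mathcal V=\Z^2\cap[\eta V,V]^2$. Let $\mathcal W$ be the set of coprime integer pairs in $[\eta^3W,W]^2$. Let $\mathcal Q$ be the set of $\w\in\mathcal W^4$ with $w_1+w_2=w_3+w_4$.
\end{definition}

We write $\partial_1,\partial_2$ for the derivatives in $v_1,v_2$. For $\w\in\mathcal Q$, $v\in[\eta V/2,2V]^2$ and $i+j\le k+1$, differentiation under the integral sign gives
\begin{equation}\label{upper}
\partial_1^i\partial_2^j\Phi_\w(v)\ll\eta^{-C}WV^{-i-j}.
\end{equation}
For $\w\in\mathcal Q$ write $w_i^*=(m_i',n_i')$, $y_i^*=m_i'/n_i'$ and
$$D_\w=\partial_2^{k-8}\prod_{i=1}^4(\partial_1-y_i\partial_2)(\partial_1-y_i^*\partial_2).$$

\begin{lemma}\label{deriv}
For $\w\in\mathcal Q$ and $v\in\mathcal V$,
$$D_\w\Phi_\w(v)=(-1)^{k-1}(k-1)!\,\frac W{V^k}\left(G\left(\frac\w W,\frac vV\right)+O\left(\frac{\eta^{-C}}W\right)\right).$$
\end{lemma}

\begin{proof}
Let $L=v_1u+v_2$. Then
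$$\frac{v_1(v_1y+v_2)}{L^2}=\frac{v_1}L+(y-u)\frac{v_1^2}{L^2}=\frac\partial{\partial u}\left((u-y)\frac{\partial\log L}{\partial u}\right).$$
Since $(\partial_1-y\partial_2)L=u-y$, we have
$$D_\w\log L=(-1)^{k-1}(k-1)!\,L^{-k}\prod_{i=1}^4(u-y_i)(u-y_i^*).$$
Insert these identities in the definition of $\Psi$, and use $|y_i-y_i^*|\le1/n_i\le\eta^{-3}/W$.
\end{proof}

\begin{proposition}\label{nondeg}
Let $W^{-1/4}\le\rho\le1/3$ and $v\in\mathcal V$. Then
$$\left|\left\{\w\in\mathcal Q:\ |D_\w\Phi_\w(v)|\le\rho\,WV^{-k}\right\}\right|\ll W^6\left(\eta^{12}+\eta^{-C}\rho^{s_2}\right).$$
\end{proposition}

\begin{proof}
We may assume that $W$ exceeds a large fixed power of $1/\eta$, since otherwise the bound is trivial. Let $\Omega$ be the set of real $\w$ with all $w_i\in[\eta^3/2,2]^2$ and $w_1+w_2=w_3+w_4$. We give it the measure $dw_2\,dw_3\,dw_4$, and we write $G(\w)$ for $G(\w,v/V)$.

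Since $h$ is locally square integrable, moving $\w$ by $O(1/W)$ within $\Omega$ changes $G$ by $O(\eta^{-C}W^{-1/2})$. By Lemma \ref{deriv} it therefore suffices to prove that
$$\meas\{\w\in\Omega:\ |G(\w)|\le3\rho\}\ll\eta^{12}+\eta^{-C}\rho^{s_2}.$$
The part of $\Omega$ on which $|y_1-y_i|<\eta^{20}$ for some $i\ge2$ has measure $O(\eta^{12})$. We discard it.

Fix $w_3$, $w_4$ and $y_2$. Write $w_3+w_4=(m_0,n_0)$, and use $y=y_1$ as the remaining coordinate. Then
$$n_1=\frac{m_0-y_2n_0}{y-y_2},\qquad n_2=n_0-n_1,\qquad dw_2=\frac{n_1n_2}{|y-y_2|}\,dy\,dy_2.$$
The Jacobian and the ranges of $y$ and $y_2$ are $O(\eta^{-C})$. The admissible $y$ form at most four intervals. On each of them
$$G=\int_1^yh(u)K(u,y)\,du+E(y),\qquad K(u,y)=n_1\frac{d}{du}\big((u-y)R'(u)\big),$$
where $E$ is the sum of the terms with $i\ge2$. The limits of integration in $E$ do not depend on $y$. So $K$ and $E$ are smooth, and their derivatives of order at most three are $O(\eta^{-C})$.

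Write $R(u)=(u-y)^2R_1(u)$, where $R_1$ does not depend on $y$. Then $K(u,y)=4n_1(u-y)R_1(u)+O(\eta^{-C}(u-y)^2)$. Hence
$$K(y,y)=0,\qquad a(y):=\partial_yK(u,y)\big|_{u=y}=-4n_1R_1(y),$$
and $\eta^C\le|a|\le\eta^{-C}$. Differentiating twice in $y$ gives, almost everywhere,
$$G''=a(y)h(y)+\int_1^yh(u)\,\partial_y^2K(u,y)\,du+E''(y)=a(y)\big(g(y)-f(y)\big),$$
where $f$ has total variation $O(\eta^{-C})$. We apply Proposition \ref{second} with $P=\eta^{-C}$, and integrate over $w_3$, $w_4$ and $y_2$.
\end{proof}

\section{Bilinear forms in $e(tc_0(r/b))$}

\begin{proof}[Proof of Theorem \ref{main}]
Let $S$ be the sum in the theorem. We may assume that $X$ is large. We set $\alpha_n=\beta_n=0$ for integers $n\notin[1,X]$. Put
$$k=\lceil8/\epsilon^2\rceil,\quad\lambda=\frac\epsilon{10k},\quad\eta=X^{-\delta},\quad V=\lfloor X^{(1+\epsilon)/2}\rfloor,\quad W=\frac X{\eta V},\quad T=|t|W,$$
where $\delta>0$ is sufficiently small in terms of $\epsilon$. Then $W\ge X^{1/3}$, $V/W\ge X^{\epsilon/2}$ and $X^{\epsilon/2}\le T\le X^{2/\epsilon}$. Define $H$ by $T(H/V)^k=X^\lambda$. It follows that
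\begin{equation}\label{H}
WX^{\epsilon/4}\le H\le VX^{-4\lambda}.
\end{equation}

\textit{\textbf{Step 1.} The Farey dissection.}
Let $a\in[1,b)$ be the inverse of $r$ modulo $b$. The terms with $b\le V$ contribute $O(V^2)$. For $b>V$, the fraction $a/b$ lies strictly between consecutive Farey fractions $p'/q'<p/q$ of order $V$. These are determined by $v=(q,q')$, and $q,q'\le V<q+q'$. We use the notation of Proposition \ref{formula}.

A given interval contains at most $X^2/(qq')$ fractions with $b\le X$. For each $q<\eta V$ there are at most $q$ values of $q'$, each at least $V/2$. So the intervals with $\min(q,q')<\eta V$ contribute $O(\eta X^2)$. In the other intervals $m,n\le W$, and the terms with $\min(m,n)<\eta^3W$ contribute $O(\eta^3V^2W^2)=O(\eta X^2)$.

For every $v\in\mathcal V$ and $w\in\mathcal W$ put
$$F_v(w)=\alpha_{w^*\cdot v}\,\beta_{w\cdot v}\;e\left(\frac t\pi\Big(n\,h\Big(\frac mn\Big)+\Psi(w,v)\Big)\right),$$
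and put $F_v(w)=0$ for $w\notin\mathcal W$. By Proposition \ref{formula},
\begin{equation}\label{S1}
|S|\le S_1+O(\eta X^2),\qquad S_1=\sum_{v\in\mathcal V}\ \sup_{\xi\in\R^2}\Big|\sum_wF_v(w)e(\xi\cdot w)\Big|.
\end{equation}

\textit{\textbf{Step 2.} Removal of the irregular terms.}
The convolution $F_v*F_v$ is supported on at most $4W^2$ points. By the Cauchy--Schwarz inequality,
$$\Big|\sum_wF_v(w)e(\xi\cdot w)\Big|^4=\Big|\sum_w(F_v*F_v)(w)e(\xi\cdot w)\Big|^2\le4W^2\sum_w|(F_v*F_v)(w)|^2.$$
We apply H\"older's inequality in $v$, expand the square, and sum over $v$ first. The terms $n\,h(m/n)$ do not depend on $v$. Hence
\begin{equation}\label{S4}
S_1^4\le4V^6W^2\sum_{\w\in\mathcal Q}|U(\w)|,\qquad U(\w)=\sum_{v\in\mathcal V}e\big(\varphi(v)\big)\prod_{j=1}^kf_j(v),
\end{equation}
where $\varphi=\frac t\pi\Phi_\w$. The functions $f_1,\dots,f_8$ are the $\beta_{w_i\cdot v}$ and $\alpha_{w_i^*\cdot v}$, conjugated for $i=3,4$. We set $f_j=1$ for $j>8$.

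Each $f_j$ is invariant under translation by a non-zero integer vector $d_j$ with $\|d_j\|_\infty\le W$. For $j\le8$ we take $d_j=n_i(1,-y_i)$ or $d_j=n_i'(1,-y_i^*)$ respectively. For $j>8$ we take $d_j=(0,1)$.

\textit{\textbf{Step 3.} Removal of the coefficients.}
Let $H_j=\lfloor H/\|d_j\|_\infty\rfloor$. Let $A(\w,v)$ be the mean of the summand of $U(\w)$ over the points $v+l_1d_1+\dots+l_kd_k$ with $1\le l_j\le H_j$. By \eqref{H} these points lie in $[\eta V/2,2V]^2$, and
\begin{equation}\label{UA}
U(\w)=\sum_{v\in\mathcal V}A(\w,v)+O(HV).
\end{equation}
In $A(\w,v)$ the factor $f_j$ does not depend on $l_j$. We apply the Cauchy--Schwarz inequality once for each $j$, which duplicates $l_j$ and removes $f_j$. This gives
$$|A(\w,v)|^{2^k}\le\mathbb E\;e\left(\int_{l_1'}^{l_1}\!\!\cdots\!\int_{l_k'}^{l_k}(\partial_{d_1}\cdots\partial_{d_k}\varphi)\Big(v+\sum_ju_jd_j\Big)\,du_k\cdots du_1\right).$$
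Here $\partial_d=d\cdot\nabla$, and $\mathbb E$ is the mean over $1\le l_j,l_j'\le H_j$. Put $\vartheta=\partial_{d_1}\cdots\partial_{d_k}\varphi(v)$. By \eqref{upper} and \eqref{H}, the integral equals
$$\vartheta\prod_{j=1}^k(l_j-l_j')+O\left(\eta^{-C}T(H/V)^{k+1}\right)=\vartheta\prod_{j=1}^k(l_j-l_j')+O\left(\eta^{-C}X^{-3\lambda}\right).$$

\textit{\textbf{Step 4.} Cancellation.}
Let $\rho=X^{-\lambda/2}$, and suppose that
\begin{equation}\label{good}
|D_\w\Phi_\w(v)|>\rho\,WV^{-k}.
\end{equation}
Put $\Theta=|\vartheta|H_1\cdots H_k$. We have
$$\vartheta=\frac t\pi\,D_\w\Phi_\w(v)\prod_{i=1}^4n_in_i',\qquad0\le y_i^*\le y_i\le\eta^{-3}.$$
Together with \eqref{upper}, this gives
$$\eta^{24}X^{\lambda/2}\ll\Theta\ll\eta^{-C}X^\lambda.$$
Fix the variables with $j\ge2$, and let $\vartheta_1=\vartheta\prod_{j\ge2}(l_j-l_j')$. By \eqref{H}, $|\vartheta_1|\le\Theta/H_1\le1/2$. The mean of $e(\vartheta_1(l_1-l_1'))$ over $l_1,l_1'$ is therefore at most $\min(1,|H_1\vartheta_1|^{-2})$.

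Let $\kappa=\Theta^{-1/(2k)}$. Apart from a proportion $O(\kappa+W/H)$ of the choices, we have $|l_j-l_j'|\ge\kappa H_j$ for all $j\ge2$. In that case $|H_1\vartheta_1|\ge\kappa^{k-1}\Theta\ge\Theta^{1/2}$. Hence \eqref{good} implies
\begin{equation}\label{Abound}
|A(\w,v)|^{2^k}\ll\eta^{-C}X^{-\lambda/(4k)}.
\end{equation}

\textit{\textbf{Step 5.} Conclusion.}
Where \eqref{good} fails we use $|A(\w,v)|\le1$ and Proposition \ref{nondeg}. Since $|\mathcal Q|\le W^6$, we obtain from \eqref{UA} and \eqref{Abound} that
$$\frac1{V^2W^6}\sum_{\w\in\mathcal Q}|U(\w)|\ll X^{-4\lambda}+\left(\eta^{-C}X^{-\lambda/(4k)}\right)^{2^{-k}}+\eta^{12}+\eta^{-C}X^{-s_2\lambda/2}.$$
The numbers $k$, $\lambda$ and $C$ depend only on $\epsilon$. So the right side is $O(\eta^{12})$ if $\delta$ is small enough. By \eqref{S4}, $S_1\ll\eta^3V^2W^2=\eta X^2$. The theorem now follows from \eqref{S1}.
\end{proof}

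\section{Equidistribution for individual denominators}

Choosing $\beta_b$ to make each inner sum non-negative, we obtain from Theorem \ref{main} that
\begin{equation}\label{abs}
\sum_{b\le X}\Big|\sum_{\substack{1\le r<b\\(r,b)=1}}\alpha_r\,e\big(t\,c_0(r/b)\big)\Big|\ll_\epsilon X^{2-\delta(\epsilon)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{disc}]
Let $\delta_1=\delta(\epsilon/2)$, and let $\Delta_b$ be the supremum over $J$ of the modulus of the error term. The Erd\H os--Tur\'an inequality gives
$$\Delta_b\ll X^{1-\delta_1/2}+\sum_{1\le j\le X^{\delta_1/2}}\frac1j\Big|\sum_{r\in\mathcal R_b}e\big(jt\,c_0(r/b)\big)\Big|.$$
We apply \eqref{abs} with $\epsilon/2$ in place of $\epsilon$, taking for $\alpha$ the indicator function of $\mathcal R$. This gives $\sum_{b\le X}\Delta_b\ll X^{2-\delta_1/2}$. The theorem follows with $\delta=\delta_1/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{joint}]
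Let $\delta_1=\delta(1/20)$. Let $X$ be a large power of $2$, and put $L=\log X$. For $X/2<b\le X$, integers $j,m$ and real $\xi$, define
$$S_b(j,m,\xi)=\sum_{\substack{1\le r<b\\(r,b)=1}}e\left(jt\,c_0\left(\frac rb\right)+\frac\xi b\,c_0\left(\frac rb\right)+\frac{mr}b\right).$$
Suppose that $1\le|j|\le L$ and $|m|,|\xi|\le L$. Split the range of $b$ into $O(X^{\delta_1/2})$ intervals of length at most $X^{1-\delta_1/2}$. In each interval fix a point $b_0$, and replace $\xi/b$ and $m/b$ by $\xi/b_0$ and $m/b_0$. Since $c_0(r/b)\ll b\log b$, this changes each term by $O(L^2X^{-\delta_1/2})$. We then apply \eqref{abs} with frequency $jt+\xi/b_0$ and $\alpha_r=e(mr/b_0)$. It follows that
$$\sum_{X/2<b\le X}|S_b(j,m,\xi)|\ll_tL^2X^{2-\delta_1/2}.$$
Let $\mathcal E$ consist, in each such dyadic range, of the integers $b$ with
$$\sum_{1\le|j|\le L}\ \sum_{|m|\le L}\ \int_{-L}^L|S_b(j,m,\xi)|\,d\xi>X^{1-\delta_1/5}.$$
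Then $\mathcal E$ has $O_t(X^{1-\delta_1/4})$ elements up to $X$.

Suppose that $f(x)=\int\widehat f(\xi)e(\xi x)\,d\xi$, where $\widehat f$ is continuous and has compact support. For fixed $j\ne0$ and $m$, and $b\to\infty$ outside $\mathcal E$, we get
$$\sum_{\substack{1\le r<b\\(r,b)=1}}f\left(\frac1b\,c_0\left(\frac rb\right)\right)e\left(jt\,c_0\left(\frac rb\right)+\frac{mr}b\right)\ll b^{1-\delta_1/5}=o(\phi(b)).$$
Such functions $f$ are dense in $C_0(\R)$. The reduced fractions $r/b$ become equidistributed in $[0,1]$, so the indicator function of $[A_0,A_1]$ may be approximated by trigonometric polynomials. This proves the theorem for $F(x)=e(jx)$ with $j\ne0$. The case $F=1$ is \eqref{MR}. The general case follows by approximating $F$ uniformly by trigonometric polynomials.
\end{proof}

\end{document}
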